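\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\hF}{\widehat{\mathbb F}}
\newcommand{\bH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\epsilon}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\BMS}{\operatorname{BMS}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Joinings and limit sets]{Horospherical joinings and limit sets of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
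\subjclass[2020]{Primary 37A17, 37A40; Secondary 22E40, 30F40}
\keywords{Joining, Burger--Roblin measure, limit set, geometrically finite group}

\begin{abstract}
Mohammadi and Oh proved that, for two Zariski dense geometrically finite subgroups of $\PSL_2(\mathbb R)$ or $\PSL_2(\mathbb C)$ which are not both lattices, every ergodic horospherical joining of the Burger--Roblin measures comes from a common finite cover. We give a short proof of this theorem.

The main point is that the return times of a horospherical orbit, seen from far away, trace out the limit set. A maximal inequality then shows that the two limit sets are M\"obius equivalent, and interpolation of a quadratic polynomial at three points identifies the joining.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Ratner \cite{Ra}, an ergodic joining of two horocycle flows of finite volume is either the product measure or is carried by a common finite cover. Mohammadi and Oh \cite{MO} found the counterpart of this theorem for geometrically finite surfaces and $3$-manifolds of infinite volume. Pan \cite{Pa} later treated abelian covers of compact surfaces, and Warren \cite{Wa} treated higher dimensions under restrictions on the cusps and the critical exponents. The proofs in \cite{MO} and \cite{Wa} follow Ratner's plan, for which infinite volume is a serious obstacle. Here we prove the theorem of Mohammadi and Oh by a much shorter argument, in which infinite volume is the source of the rigidity.

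Let $\F$ be $\mathbb R$ or $\mathbb C$, and let $n=2$ or $3$ accordingly. The group $G=\PSL_2(\F)$ acts on $\bH^n$ by isometries and on its boundary $\hF=\F\cup\{\infty\}$ by M\"obius maps. Put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad(t\in\F),\qquad
a_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}\quad(s\in\mathbb R).
\]
Every horospherical subgroup of $G$ is conjugate to $U=\{u_t\}$, so it is enough to consider this one.

A discrete subgroup of $G$ is \emph{geometrically finite} if the unit neighborhood of its convex core has finite volume. Zariski density refers to $G$ as a real algebraic group. Let $\G_1,\G_2<G$ be geometrically finite and Zariski dense, with limit sets $\Lambda_1,\Lambda_2$. Set
\[
X_i=\G_i\ba G,\qquad Z=X_1\times X_2,
\]
and let $G$ act on $Z$ diagonally: $(x_1,x_2)g=(x_1g,x_2g)$. Each $X_i$ carries its Burger--Roblin measure $m^{\BR}_{\G_i}$, whose definition is recalled in \S\ref{ss:br}.

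\begin{definition}
A \emph{$U$-joining} is a locally finite $U$-invariant Borel measure on $Z$ whose image in $X_i$ is a finite positive multiple of $m^{\BR}_{\G_i}$ for $i=1,2$.
\end{definition}

\begin{definition}[Finite cover self-joining]\label{d:cover}
Let $u\in U$, and let $c\in G$ be such that $\G_0=\G_1\cap c^{-1}\G_2c$ has finite index in both $\G_1$ and $c^{-1}\G_2c$. Consider
\[
\iota:\G_0\ba G\to Z,\qquad \iota(\G_0g)=(\G_1g,\G_2cgu).
\]
Any positive multiple of $\iota_*m^{\BR}_{\G_0}$ is called a \emph{finite cover self-joining}.
\end{definition}

\begin{thm}[Joining classification, \cite{MO}]\label{t:main}
If $\G_1$ and $\G_2$ are not both lattices, then every ergodic $U$-joining is a finite cover self-joining.
\end{thm}

The proof rests on a statement about limit sets. For $x=\G_ig\in X_i$, let
\[
L_x=g^{-1}\Lambda_i\subset\hF
\]
be the limit set as seen from $x$. Let $d_H$ be the Hausdorff distance for the chordal metric on $\hF$.

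\begin{thm}[Asymptotic limit sets]\label{t:asym}
Let $\mu$ be a $U$-joining, ergodic or not. For $\mu$-almost every $(x_1,x_2)$,
\[
\lim_{s\to+\infty}d_H\bigl(L_{x_1a_s},L_{x_2a_s}\bigr)=0 .
\]
\end{thm}

For two lattices this says nothing, since both limit sets are $\hF$. In infinite volume the limit set determines the group up to finite index, and we obtain at once:

\begin{cor}\label{c:comm}
Suppose that $\G_1$ and $\G_2$ are not both lattices and that a $U$-joining exists. Then $\Lambda_1\ne\hF$, and $c\Lambda_1=\Lambda_2$ for some $c\in G$. For every such $c$, the groups $\G_1$ and $c^{-1}\G_2c$ are commensurable.
\end{cor}

We outline the argument. If $xu_t$ lies in a given compact set, then $t$ is at bounded distance from $L_x$. Conversely, a maximal inequality shows that the times at which a typical orbit in $Z$ returns to a large set come close to every point of $L_{x_1}$, at every scale (Proposition \ref{p:return}). Thus $L_{x_1}$ stays close to $L_{x_2}$. The situation is symmetric, and Theorem \ref{t:asym} follows.

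It remains to upgrade this to the statement that $L_{x_1}$ is a translate of $L_{x_2}$. After applying some $a_s$, most points satisfy $L_{x_1}=hL_{x_2}$ with $h$ near the identity. A second use of Proposition \ref{p:return} shows that $u_{-t}hu_t$ is near the identity at three well separated times, at a scale where it ought to have moved away. As it is quadratic in $t$, it must be constant, and so $h\in U$.

The proof in \cite{MO} establishes equidistribution of non-closed $U$-orbits and a version of it for windows. It then produces extra invariance from polynomial-like maps, shows that the fibers of the joining are finite with the help of Ratner's measure classification, and extends a rigidity theorem of Flaminio and Spatzier \cite{FS} to set-valued maps. None of these steps occurs here, and we use no result of \cite{MO}. Apart from textbook material, including the theorems of Birkhoff and Besicovitch, we quote three results, all of which are also used in \cite{MO}:
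\begin{enumerate}
\item finiteness and ergodicity of the Bowen--Margulis--Sullivan measure;
\item the global measure formula for the Patterson--Sullivan measure;
\item ergodicity of the Burger--Roblin measure, needed only in the last paragraph of the proof.
\end{enumerate}

Several of the tools are borrowed. The measure $\lambda$ of Section \ref{s:return} is a Palm measure in the sense of Mecke \cite{Me}. The maximal inequality is proved by the usual combination of Besicovitch's covering theorem with transference, as in \cite{Be}, \cite{Ho1} and the appendix of \cite{Li}. Deducing rigidity from the rescalings of a fractal is the idea behind the scenery flow; see \cite{BF}, \cite{Ho2}, and, for limit sets, \cite{Fi}. Lemma \ref{l:stab} is classical (cf.\ \cite{Gr}); it also appears in \cite{MO}, where it serves for factors rather than joinings. Finally, Lemma \ref{l:three} is a very simple case of Ratner's polynomial divergence argument.

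\medskip
\noindent{\bf Notation.}
We write $B(t,r)$ for a closed Euclidean ball in $\F$, $B(r)$ for $B(0,r)$, and $\ell$ for Lebesgue measure on $\F$. The chordal metric is
\[
\chi(p,q)=\frac{2|p-q|}{\sqrt{(1+|p|^2)(1+|q|^2)}},
\]
and $B_\chi$ denotes its balls. For a subset $E$ and a point $y$ of $\G\ba G$ or of $Z$, the set of return times is
\[
E[y]=\{t\in\F: yu_t\in E\}.
\]
The \emph{frequency} of $y$ in $E$ is $\liminf_{S\to\infty}\frac1S\int_0^S\mathbf 1_E(ya_s)\,ds$. The constants implied by $\ll$ and $\asymp$ depend only on the discrete group under discussion. We often use the identity $u_ta_s=a_su_{e^{-s}t}$.

\section{PS-measures on horospheres}\label{s:ps}

In this section $\G<G$ is geometrically finite and Zariski dense, $X=\G\ba G$, and $\delta>0$ is the critical exponent. The limit set $\Lambda$ is compact, infinite, and without isolated points.

\subsection{The sets $L_x$ and the measures $\sigma_x$}
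Let $o\in\bH^n$ be the point whose stabilizer $G_o$ preserves $\chi$, and let $\nu$ be the Patterson--Sullivan measure based at $o$. Up to a scalar, $\nu$ is the only finite measure on $\hF$ with $d\nu(\gamma\xi)=|\gamma'(\xi)|^\delta d\nu(\xi)$ for all $\gamma\in\G$, the derivative being taken in the chordal metric. Its support is $\Lambda$.

For $g\in G$ put $L_g=g^{-1}\Lambda$, and define a measure on $\F$ by
\[
d\sigma_g(t)=|g'(t)|^{-\delta}\,d\nu(gt),
\]
where now $|g'(t)|$ is the derivative from the Euclidean metric to the chordal one. This is the usual PS-measure on the horosphere $gU$. It is a nonzero Radon measure with support $L_g\cap\F$.

Both $L_g$ and $\sigma_g$ depend only on $x=\G g$, and we write $L_x$ and $\sigma_x$. They vary continuously with $x$, for $d_H$ and for the vague topology respectively. We have $L_{xg}=g^{-1}L_x$. In particular $L_{xu_t}=L_x-t$ and $L_{xa_s}=e^{-s}L_x$. By the chain rule,
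\begin{equation}\label{e:cov}
\sigma_{xu_t}(W)=\sigma_x(W+t),\qquad \sigma_{xa_s}(W)=e^{-\delta s}\sigma_x(e^sW).
\end{equation}

\subsection{BR and BMS measures}\label{ss:br}
Let $M$ be the group of diagonal elements of $G_o$. Let $\tilde\nu$ be the right $M$-invariant lift of $\nu$ to $G_o$ under $k\mapsto k\infty$. The formula $d\omega(ka_sU)=e^{\delta s}d\tilde\nu(k)\,ds$ defines a $\G$-invariant measure on $G/U$. The Burger--Roblin measure $m^{\BR}$ and the Bowen--Margulis--Sullivan measure $m^{\BMS}$ are the measures on $X$ whose lifts to $G$ are
\begin{align*}
\tilde m^{\BR}(f)&=\int_{G/U}\int_\F f(gu_t)\,d\ell(t)\,d\omega(gU),\\
\tilde m^{\BMS}(f)&=\int_{G/U}\int_\F f(gu_t)\,d\sigma_g(t)\,d\omega(gU).
\end{align*}
A subgroup of finite index in $\G$ is again geometrically finite and Zariski dense, with the same $\Lambda$, $\delta$, $\nu$ and $\tilde m^{\BR}$. In view of Selberg's lemma, torsion is therefore harmless in the results quoted below.

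\begin{thm}\label{t:known}
\begin{enumerate}
\item \cite{Su} The measure $m^{\BMS}$ is finite and $\{a_s\}$-invariant, and its image in $X/M$ is ergodic for $\{a_s\}$.
\item \cite{Bu,Ro,Wi} The measure $m^{\BR}$ is $U$-invariant and ergodic.
\end{enumerate}
\end{thm}

The two measures are related as follows: for Borel sets $E\subset X$ and $W\subset\F$,
\begin{equation}\label{e:palmX}
\int_X\sigma_x(E[x]\cap W)\,dm^{\BR}(x)=\ell(W)\,m^{\BMS}(E).
\end{equation}
To see this, let $f$ be the indicator function of the part of a fundamental domain for $\G$ that lies over $E$. By unfolding and \eqref{e:cov}, the left side equals
\[
\int_{G/U}\int_\F\int_\F \mathbf 1_W(t-r)f(gu_t)\,d\sigma_g(t)\,d\ell(r)\,d\omega(gU).
\]
Integrating first in $r$ gives $\ell(W)\,\tilde m^{\BMS}(f)$.

\begin{lem}\label{l:rec}
There is a $U$-invariant $m^{\BR}$-conull Borel set $X^\circ\subset X$ with the following property. For each $\eta>0$ there is a compact set $K\subset X$ in which every point of $X^\circ$ has frequency at least $1-\eta$.
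\end{lem}

\begin{proof}
Choose $M$-invariant compact sets $K_j$ with $m^{\BMS}(K_j)\ge(1-1/j)\,m^{\BMS}(X)$. Let $N$ be the set of points whose frequency in $K_j$ is less than $1-1/j$ for some $j$. It is $m^{\BMS}$-null by Theorem \ref{t:known}(1) and Birkhoff's theorem. Put $X^\circ=\{x:\sigma_x(N[x])=0\}$. This set is $U$-invariant by \eqref{e:cov} and conull by \eqref{e:palmX}.

If $x\in X^\circ$, then $xu_t\notin N$ for some $t$, because $\sigma_x\neq0$. Since $xa_s=(xu_ta_s)u_{-e^{-s}t}$, the frequency of $x$ in the compact set $K_j\{u_r:|r|\le1\}$ is at least $1-1/j$.
\end{proof}

\subsection{Doubling and annuli}
We recall Sullivan's global measure formula, in the form proved by Stratmann and Velani. For $\xi\in\hF$, let $\xi_s$ be the point at distance $s$ from $o$ on the ray toward $\xi$.

\begin{thm}[{\cite[Theorem 2]{SV}; see also \cite[\S1.1]{Fr}}]\label{t:sv}
There are pairwise disjoint horoballs in $\bH^n$, one based at each parabolic fixed point of $\G$, such that
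\[
\nu(B_\chi(\xi,e^{-s}))\asymp e^{-\delta s+\varphi(\xi_s)}\qquad(\xi\in\Lambda,\ s\ge0).
\]
Here $\varphi$ vanishes off the horoballs, and on a horoball whose cusp has rank $k$ it is $k-\delta$ times the distance to the boundary of the horoball. Every rank satisfies $1\le k<2\delta$.
\end{thm}

\begin{lem}\label{l:reg}
There are $C>1$ and $0<\kappa<1$ such that for all $x\in X^\circ$, $t\in L_x\cap\F$ and $R>0$:
\begin{enumerate}
\item $\sigma_x(B(t,2R))\le C\,\sigma_x(B(t,R))$;
\item $L_x$ meets $B(t,R)\setminus B(t,\kappa R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta$ be the largest value of $|k-\delta|$ over the ranks of the cusps, or $0$ if there are no cusps. Then $\beta<\delta$, and $\varphi$ is $\beta$-Lipschitz. Hence, for $\xi\in\Lambda$ and $0<r\le R\le1$,
\begin{equation}\label{e:reg}
(r/R)^{\delta+\beta}\ll\frac{\nu(B_\chi(\xi,r))}{\nu(B_\chi(\xi,R))}\ll(r/R)^{\delta-\beta}.
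\end{equation}
(These exponents are sharp; see \cite{Fr}.) We claim that the same bounds hold for $\sigma_x(B(t,r))/\sigma_x(B(t,R))$ whenever $x\in X^\circ$, $t\in L_x\cap\F$ and $0<r\le R<\infty$.

Take $K$ from Lemma \ref{l:rec} with $\eta=1/2$. By \eqref{e:cov}, the ratio does not change when $(x,t,r,R)$ is replaced by $(xa_s,e^{-s}t,e^{-s}r,e^{-s}R)$, and $xa_s\in K$ for arbitrarily large $s$. So we may assume that $|t|\le 1$, $R\le1$, and $x=\G g$ with $g$ in a fixed compact subset of $G$. Then $|g'|\asymp1$ on $B(2)$, and for each $\rho\le1$ the set $gB(t,\rho)$ lies between two chordal balls about $gt$ of radii $\asymp\rho$. By \eqref{e:reg},
\[
\sigma_x(B(t,\rho))\asymp\nu(B_\chi(gt,\rho)),
\]
and the claim follows.

The lower bound gives (1). The upper bound gives $\sigma_x(B(t,\kappa R))<\sigma_x(B(t,R))$ for a small fixed $\kappa$, which implies (2).
\end{proof}

\subsection{The stabilizer of the limit set}
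If $\Lambda=\hF$, then the convex core is all of $\G\ba\bH^n$, so $\G$ is a lattice. In the opposite case we have:

\begin{lem}\label{l:stab}
If $\Lambda\ne\hF$, then $H=\{g\in G:g\Lambda=\Lambda\}$ is discrete and contains $\G$ with finite index.
\end{lem}

\begin{proof}
The group $H$ is closed. Its Lie algebra is normalized by $\G$, and so by $G$, by Zariski density. The real Lie algebra of $G$ is simple, and $H\ne G$ because $G$ is transitive on $\hF$. Therefore $H$ is discrete. It preserves the unit neighborhood $\mathcal N$ of the convex hull of $\Lambda$, and
\[
[H:\G]\operatorname{vol}(H\ba\mathcal N)=\operatorname{vol}(\G\ba\mathcal N)<\infty .
\]
As $\operatorname{vol}(H\ba\mathcal N)>0$, the index is finite.
\end{proof}

\section{Return times for a joining}\label{s:return}

For the rest of the paper $\mu$ is a $U$-joining. We write $z=(x_1,x_2)$ and $\sigma_z=\sigma_{x_1}$. Let $X_i^\circ$ be given by Lemma \ref{l:rec} for $\G_i$, and let $\kappa$ be given by Lemma \ref{l:reg} for $\G_1$.

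\subsection{A probability measure attached to $\mu$}
For a Borel set $E\subset Z$, consider the measure
\[
W\mapsto\int_Z\sigma_z(E[z]\cap W)\,d\mu(z)
\]
on $\F$. It is translation invariant, by \eqref{e:cov} and the $U$-invariance of $\mu$. It is locally finite: the case $E=Z$ follows from \eqref{e:palmX}, because $\mu$ projects to a finite multiple of $m^{\BR}_{\G_1}$ and $m^{\BMS}_{\G_1}$ is finite. So it is a multiple of $\ell$, and the formula
\begin{equation}\label{e:palm}
\int_Z\sigma_z(E[z]\cap W)\,d\mu(z)=\lambda(E)\,\ell(W)
\end{equation}
defines a finite nonzero measure $\lambda$ on $Z$. We rescale $\mu$ so that $\lambda(Z)=1$.

\begin{lem}\label{l:null}
A $U$-invariant Borel subset of $Z$ is $\lambda$-null if and only if it is $\mu$-null. For $\lambda$-almost every $z$, we have $z\in X_1^\circ\times X_2^\circ$ and $0\in L_{x_1}$.
\end{lem}

\begin{proof}
If $E$ is $U$-invariant, the left side of \eqref{e:palm} is $\int_E\sigma_z(W)\,d\mu(z)$. Letting $W$ increase to $\F$ gives the first assertion, since $\sigma_z\ne0$ for every $z$. It applies to the complement of $X_1^\circ\times X_2^\circ$. Finally, for $E=\{z:0\notin L_{x_1}\}$ the set $E[z]=\F\setminus L_{x_1}$ is $\sigma_z$-null, so $\lambda(E)=0$.
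\end{proof}

\subsection{Return times approximate the limit set}

\begin{lem}[Maximal inequality]\label{l:max}
There is an absolute constant $b$ such that for every Borel set $N\subset Z$ and every $\e>0$,
\[
\lambda\bigl\{z:\ \sigma_z(N[z]\cap B(T))>\e\,\sigma_z(B(T))\text{ for some }T>0\bigr\}\le b\,\lambda(N)/\e .
\]
\end{lem}

\begin{proof}
Fix $T_0>0$, and let $V$ be the set of $z$ for which the inequality in braces holds with some $T<T_0$. By right continuity we may take $T$ rational, so $V$ is Borel.

Fix $z\in Z$ and $S>0$. By \eqref{e:cov}, each point of $V[z]\cap B(S)$ is the center of a ball $B$ of radius less than $T_0$ with $\sigma_z(B)<\e^{-1}\sigma_z(N[z]\cap B)$. By Besicovitch's theorem \cite[Theorem 2.7]{Ma}, countably many of these balls cover $V[z]\cap B(S)$ with multiplicity at most an absolute constant $b$. Thus
\[
\sigma_z(V[z]\cap B(S))\le b\,\e^{-1}\sigma_z(N[z]\cap B(S+T_0)).
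\]
Integrating against $\mu$ and using \eqref{e:palm}, we get
\[
\lambda(V)\,\ell(B(S))\le b\,\e^{-1}\lambda(N)\,\ell(B(S+T_0)).
\]
Now let $S\to\infty$, and then $T_0\to\infty$.
\end{proof}

\begin{prop}\label{p:return}
For each $0<\theta<1$ there is a constant $C_\theta$ with the following property. For every Borel set $E\subset Z$, all $z$ outside a set of $\lambda$-measure at most $C_\theta\,\lambda(Z\setminus E)$ satisfy
\begin{equation}\label{e:return}
E[z]\cap B(t,\theta|t|)\ne\emptyset\quad\text{for every nonzero }t\in L_{x_1}\cap\F .
\end{equation}
\end{prop}

\begin{proof}
Let $x_1\in X_1^\circ$, and let $t\in L_{x_1}\cap\F$ be nonzero. We have
\[
B(t,\theta|t|)\subset B(2|t|)\subset B(t,3|t|).
\]
Iterating Lemma \ref{l:reg}(1) gives $\e>0$, depending only on $\theta$ and $\G_1$, such that
\[
\sigma_z(B(t,\theta|t|))>\e\,\sigma_z(B(2|t|)).
\]
If $B(t,\theta|t|)$ misses $E[z]$, then $z$ belongs to the set in Lemma \ref{l:max} for $N=Z\setminus E$, with $T=2|t|$. So $C_\theta=b/\e$ will do.
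\end{proof}

\section{Comparison of the two limit sets}

\begin{proof}[Proof of Theorem \ref{t:asym}]
For $R\in\mathbb N$ let $E_R=\{z:L_{x_2}\cap B(R)\ne\emptyset\}$. These closed sets increase to $Z$, so $\lambda(Z\setminus E_R)\to0$. Note that $E_R[z]$ is the closed $R$-neighborhood of $L_{x_2}\cap\F$.

Fix $0<\theta<1$. By Proposition \ref{p:return}, $\lambda$-almost every $z$ satisfies \eqref{e:return} with $E=E_R$ for some $R$. For each nonzero $t\in L_{x_1}\cap\F$ there is then $t'\in L_{x_2}\cap\F$ with $|t-t'|\le\theta|t|+R$, and so
\[
\chi(e^{-s}t,e^{-s}t')\le\frac{2\theta\,|e^{-s}t|+2Re^{-s}}{\sqrt{1+|e^{-s}t|^2}}\le2\theta+2Re^{-s}.
\]
Such points $t$ are dense in $L_{x_1}$. Letting $\theta\to0$ along a sequence, we find that for $\lambda$-almost every $z$,
\begin{equation}\label{e:oneside}
\lim_{s\to+\infty}\ \sup_{\xi\in L_{x_1a_s}}\chi(\xi,L_{x_2a_s})=0 .
\end{equation}

Replacing $z$ by $zu_r$ translates both sets in \eqref{e:oneside} by $-e^{-s}r$, which moves points by at most $2e^{-s}|r|$ in the metric $\chi$. So \eqref{e:oneside} defines a $U$-invariant Borel set, and by Lemma \ref{l:null} it holds $\mu$-almost everywhere. This last conclusion no longer involves $\lambda$, and the definition of a joining is symmetric in the two factors. Hence \eqref{e:oneside} also holds $\mu$-almost everywhere with the indices exchanged.
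\end{proof}

\begin{proof}[Proof of Corollary \ref{c:comm}]
Choose $z\in X_1^\circ\times X_2^\circ$ satisfying the conclusion of Theorem \ref{t:asym}. By Lemma \ref{l:rec} with $\eta=1/3$, the point $z$ has frequency at least $1/3$ in some compact subset of $Z$. So $za_s$ has an accumulation point $(\G_1g_1,\G_2g_2)$ as $s\to+\infty$. By continuity, $g_1^{-1}\Lambda_1=g_2^{-1}\Lambda_2$, so $c=g_2g_1^{-1}$ maps $\Lambda_1$ onto $\Lambda_2$.

One of the two limit sets is different from $\hF$, and therefore both are. For any $c$ with $c\Lambda_1=\Lambda_2$, Lemma \ref{l:stab} shows that $\G_1$ and $c^{-1}\G_2c$ both have finite index in the stabilizer of $\Lambda_1$.
\end{proof}

\section{Classification of ergodic joinings}

We now assume that $\G_1$ and $\G_2$ are not both lattices. By Corollary \ref{c:comm} and Lemma \ref{l:stab}, the stabilizer of $\Lambda_1$ is discrete.

\subsection{Maps between the two limit sets}
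We work with matrices, using the operator norm, and regard $U$ also as a subgroup of $\SL_2(\F)$. For $z\in Z$ put
\[
D(z)=\{h\in\SL_2(\F): hL_{x_2}=L_{x_1}\}.
\]
Then $D(zg)=g^{-1}D(z)g$ for $g\in G$. Our aim is to show that $D(z)$ meets $U$. For a compact set $K\subset Z$ and $\e>0$, define the compact set
\[
E(K,\e)=\{z\in K:\ \|h-I\|\le\e\text{ for some }h\in D(z)\}.
\]

\begin{lem}\label{l:near}
Let $K\subset Z$ be compact.
\begin{enumerate}
\item There is $\e_0=\e_0(K)>0$ such that, for each $z\in K$, at most one $h\in D(z)$ satisfies $\|h-I\|\le\e_0$.
\item For every $\e>0$ there is $\rho>0$ such that each $z\in K$ with $d_H(L_{x_1},L_{x_2})<\rho$ lies in $E(K,\e)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $x_1=\G_1g$ with $g$ in a fixed compact set. If $h,h'\in D(z)$, then $gh'h^{-1}g^{-1}$ lies in the stabilizer of $\Lambda_1$ in $\SL_2(\F)$. This group is discrete, so $h=h'$ when both are close enough to $I$.

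(2) Otherwise there is a sequence $z_j\in K\setminus E(K,\e)$ converging to a point $(y_1,y_2)$ with $L_{y_1}=L_{y_2}$. Write $z_j=(y_1g_j,y_2g_j')$ with $g_j,g_j'\to I$. Then $g_j^{-1}g_j'$ belongs to $D(z_j)$ and tends to $I$, a contradiction.
\end{proof}

\subsection{Interpolation at three return times}

\begin{lem}\label{l:three}
Let $K\subset Z$ be compact and $0<\tau<1$. Put $\e=\tau^4\e_0(K)/50$ and $E=E(K,\e)$. Suppose that $y\in E$, and that $E[y]$ meets the annulus $\{\tau T\le|t|\le T\}$ for every $T>0$. Then $D(y)\cap U\ne\emptyset$.
\end{lem}

\begin{proof}
Take $h=\left(\begin{smallmatrix}p&q\\ v&w\end{smallmatrix}\right)\in D(y)$ with $\|h-I\|\le\e$. The matrix
\[
P(t)=u_{-t}hu_t=\begin{pmatrix}p-vt&q+(p-w)t-vt^2\\ v&w+vt\end{pmatrix}
\]
belongs to $D(yu_t)$ and is a polynomial of degree at most $2$ in $t\in\F$. If $P$ is constant, then $v=0$ and $p=w=\pm1$, so one of $\pm h$ lies in $D(y)\cap U$.

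Suppose that $P$ is not constant. Since $\|P(0)-I\|<\e_0$, there is $T>0$ with
\[
\max_{|t|\le T}\|P(t)-I\|=\e_0 .
\]
For $t\in E[y]\cap B(T)$, Lemma \ref{l:near}(1) shows that $P(t)$ is the only element of $D(yu_t)$ within $\e_0$ of $I$. As $yu_t\in E$, it follows that $\|P(t)-I\|\le\e$.

Let $t_0=0$, and choose $t_1,t_2\in E[y]$ with
\[
\tau T\le|t_1|\le T,\qquad \tau^2T/2\le|t_2|\le\tau T/2 .
\]
These three points of $E[y]\cap B(T)$ are at least $\tau^2T/2$ apart. By Lagrange interpolation, for $|t|\le T$,
\[
\|P(t)-I\|\le\sum_{i=0}^2\|P(t_i)-I\|\prod_{j\ne i}\frac{|t-t_j|}{|t_i-t_j|}
\le3\e\Bigl(\frac{2T}{\tau^2T/2}\Bigr)^2=48\,\tau^{-4}\e<\e_0 .
\]
This contradicts the choice of $T$.
\end{proof}

\begin{prop}\label{p:translate}
The set $Z_0=\{z:D(z)\cap U\ne\emptyset\}$ has positive $\mu$-measure.
\end{prop}

\begin{proof}
The set $Z_0$ is $\sigma$-compact and is invariant under $U$ and $\{a_s\}$. By Lemma \ref{l:null}, it suffices to show that $\lambda(Z_0)>0$.

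Let $C_{1/2}$ be as in Proposition \ref{p:return}, and fix $\eta>0$ with $3\eta(1+C_{1/2})<1$. By Lemma \ref{l:rec}, there is a compact set $K\subset Z$ in which every point of $X_1^\circ\times X_2^\circ$ has frequency at least $1-2\eta$. Let $E$ be the set of Lemma \ref{l:three} for this $K$ and $\tau=\kappa/3$.

The conclusion of Theorem \ref{t:asym} is $U$-invariant, so it holds $\lambda$-almost everywhere. By Lemma \ref{l:near}(2), $\lambda$-almost every point therefore has frequency at least $1-2\eta$ in $E$. Fatou's lemma gives
\[
\liminf_{S\to\infty}\frac1S\int_0^S\lambda(Ea_{-s})\,ds\ge1-2\eta .
\]
Fix $s$ such that $E'=Ea_{-s}$ satisfies $\lambda(E')\ge1-3\eta$.

By Proposition \ref{p:return}, Lemma \ref{l:null} and the choice of $\eta$, there is a set of positive $\lambda$-measure of points $z\in E'$ such that $x_1\in X_1^\circ$, $0\in L_{x_1}$, and \eqref{e:return} holds for $E'$ with $\theta=1/2$. We show that every such $z$ lies in $Z_0$.

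Given $T>0$, Lemma \ref{l:reg}(2) provides $t\in L_{x_1}$ with $2\kappa T/3<|t|\le2T/3$. Then \eqref{e:return} provides $t'\in E'[z]$ with $|t'-t|\le|t|/2$, so that $\tau T\le|t'|\le T$. Thus $E'[z]$ meets all the annuli of Lemma \ref{l:three}. The point $y=za_s$ lies in $E$, and $E[y]=e^{-s}E'[z]$ meets all these annuli as well. By that lemma $y\in Z_0$, and hence $z\in Z_0$.
\end{proof}

\begin{remark}
Lemma \ref{l:three} is needed only because of cusps. Without cusps, for $\mu$-almost every $z$ the points $za_s$, $s\ge0$, stay in a compact set. By Theorem \ref{t:asym} and Lemma \ref{l:near}, for all large $s$ the set $D(za_s)$ has exactly one element $h_s$ near $I$, and $h_s\to I$. Uniqueness and continuity give $h_s=a_{-s}ha_s$ for a fixed $h\in D(z)$, and this forces $h\in U$.
\end{remark}

\subsection{Proof of Theorem \ref{t:main}}
Suppose that $\mu$ is ergodic. If an open set $O$ meets $\supp\mu$, then $OU$ is conull. Applying this to a countable base, we see that $\overline{zU}\supset\supp\mu$ for $\mu$-almost every $z$. By Proposition \ref{p:translate}, we can choose such a point $z=(\G_1g_1,\G_2g_2)$ in $Z_0$. So there is $u\in U$ with
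\[
ug_2^{-1}\Lambda_2=g_1^{-1}\Lambda_1 .
\]
Put $c=g_2u^{-1}g_1^{-1}$. Then $c\Lambda_1=\Lambda_2$ and $g_2=cg_1u$. By Corollary \ref{c:comm}, the group $\G_0=\G_1\cap c^{-1}\G_2c$ has finite index in $\G_1$ and in $c^{-1}\G_2c$.

Let $\iota:\G_0\ba G\to Z$ be the map of Definition \ref{d:cover}. It is continuous and injective, and it is $U$-equivariant because $U$ is abelian. It is proper, since its first component is the finite covering $\pi:\G_0\ba G\to X_1$. Its image is thus closed and $U$-invariant. The image contains $z=\iota(\G_0g_1)$, and hence it contains $\supp\mu$. Therefore $\mu=\iota_*\mu_0$ for a locally finite $U$-invariant measure $\mu_0$ on $\G_0\ba G$, and $\pi_*\mu_0$ is a multiple of $m^{\BR}_{\G_1}$.

The measures $m^{\BR}_{\G_0}$ and $m^{\BR}_{\G_1}$ have the same lift to $G$. So if a Borel set $N$ is $m^{\BR}_{\G_0}$-null, then $\pi(N)$ is $m^{\BR}_{\G_1}$-null, and $\mu_0(N)\le\pi_*\mu_0(\pi(N))=0$. Thus $\mu_0$ is absolutely continuous with respect to $m^{\BR}_{\G_0}$. Its density is $U$-invariant, and so is constant by Theorem \ref{t:known}(2) applied to $\G_0$. Hence $\mu$ is a positive multiple of $\iota_*m^{\BR}_{\G_0}$. \qed

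\end{document}
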